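\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\ul}{\underline}
\newcommand{\wi}{\widetilde}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
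\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The optimal denominator for $\eta$-forms]
{The optimal denominator in the localization formula for Bismut-Cheeger $\eta$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Ma showed that the equivariant $\eta$-form of a fiberwise torus action localizes to the fixed point set after multiplication by an unspecified character. For each action over an oriented base, we determine all characters with this property. They are the multiples of one explicit product of cyclotomic polynomials, which is read off from the orbits of dimension at most one. We deduce a formula that needs no multiplier, holds at every element of the torus, and has an explicit sum of residues as its remainder. We also give explicit denominators for elements of arbitrary compact Lie groups whose fixed point family is spin$^c$.
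\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Liu and Ma proved in \cite{LM20} that the equivariant $\eta$-invariant of a circle action agrees with a contribution of the fixed point set, up to a rational function with integral coefficients. In \cite{LM26} they extended this to the Bismut-Cheeger $\eta$-forms \cite{BC89} of a family with a fiberwise torus action. Both papers leave the rational function and its denominator unspecified. Here we find the optimal denominator for each torus action, and we compute the rational function up to the Chern character of an equivariant K-class.

Let the torus $\T=\T^m$ act on a closed manifold $W$, and let $\pi_Z:W\to B$ be an invariant submersion with fiber $Z$ onto a closed connected manifold. We fix an equivariant spin$^c$ structure on $TZ$ and follow the terminology of \cite{LM26}. Thus $\ul{\pi_Z}$ stands for $\pi_Z$ together with invariant choices of a horizontal subbundle, a metric on $TZ$, and a Hermitian connection on the spin$^c$ line bundle $L_Z$. A \textbf{geometric triple} $\ul E$ is a $\Z_2$-graded equivariant Hermitian vector bundle with an invariant Hermitian connection. The pair $\mF=(\ul{\pi_Z},\ul E)$ is a \textbf{geometric family}, and its fiberwise Dirac operator has an index $\ind(\mF)\in K_\T^\bullet(B)$. Families are added by disjoint union, and $\mF^\op$ is $\mF$ with the grading of $E$ reversed. For $\chi\in R(\T)$, we write $\chi\mF$ for $\mF$ twisted by the virtual representation $\chi$.

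If the index vanishes, the Dirac operators can be made invertible by adding a \textbf{perturbation operator} $\mA$. For $g\in\T$, one then has the $\eta$-form
\[
\wi\eta_g(\mF,\mA)\in\Omega_B:=\Omega^\bullet(B,\C)/\mathrm{Im}\,d .
\]
Put $A_\T=\{g\in\T: W^g\neq W^\T\}$. We write $\mF\approx\mF'$ if $\ind(\mF)=\ind(\mF')$ and, for every perturbation operator $\mA$ of $\mF+\mF'^{\op}$, there is one class $x\in K_\T^\bullet(B)$ with
\begin{align}\label{eq:approx}
\wi\eta_g(\mF+\mF'^{\op},\mA)=\ch_g(x)\quad\text{for all } g\in\T\backslash A_\T .
\end{align}
The normal bundle $N$ of $W^\T$ carries an invariant complex structure, so $\ul{\pi_Z}$ induces data $\ul{\pi_{Z^\T}}$ on $W^\T\to B$. In this notation, the main theorem of Liu and Ma reads as follows.

\begin{thm}\cite[Th. 0.3]{LM26}\label{thm:LM}
Let $B$ be oriented and $W^\T\ne\emptyset$. For the components $W_\alpha^\T$ of $W^\T$, there are geometric triples $\ul{\mE_\alpha}$ and characters $\chi_\alpha$, constructed from $N$, with the following property. Put $\chi_0=\prod_\alpha\chi_\alpha$. For each $\ul E$ there is a nonzero $\chi'\in R(\T)$ such that
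\[
\chi_0\chi'\,\mF\approx\sum_\alpha\frac{\chi_0\chi'}{\chi_\alpha}\left(\ul{\pi_{Z_\alpha^\T}},\ \ul{\mE_\alpha}\otimes\ul E\right).
\]
\end{thm}

The characters $\chi_\alpha$ involve a sufficiently large truncation order $\mN$, and $\chi'$ comes from an abstract localization of modules. The theorem determines the $\eta$-form of $\mF$ only modulo $\ch_g(K^\bullet_\T(B))/(\chi_0\chi')(g)$. Its strength therefore depends on how small the multiplier $\chi_0\chi'$ can be made.

We now define the smallest multiplier. A closed subgroup $H\subset\T$ of codimension one has the form $\ker\gamma^d$, where $\gamma$ is a primitive character and $d\ge1$. Put $\Phi_H=\varphi_d(\gamma)$, where $\varphi_d$ is the $d$-th cyclotomic polynomial.

\begin{defn}\label{def:Delta}
Let $Y$ be a component of $W^H$ that is not contained in $W^\T$.
\begin{enumerate}
\item If $Y$ meets $W^\T$, set $e(Y)=\lceil \dim Y/2\rceil$.
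\item Otherwise the circle $\T/H$ acts locally freely on $Y$. Let $\theta$ be a connection form for this action. Let $e(Y)$ be the least integer $e\ge0$ such that $\int_{Y/B}\theta(d\theta)^e\alpha$ is exact for every closed basic form $\alpha$ of even degree on $Y$.
\end{enumerate}
Let $e_H$ be the largest of the numbers $e(Y)$, or $0$ if there is no such $Y$. Set
\begin{align}\label{eq:Delta}
\Delta_W=\prod_H\Phi_H^{\,e_H}\in R(\T).
\end{align}
\end{defn}

The product is finite because the action has finitely many stabilizers. It is well-defined up to a unit and has no zero on $\T\backslash A_\T$. In case (2), $e(Y)$ does not depend on $\theta$ and is at most $\lceil\dim Y/2\rceil$. If moreover $B$ is oriented and $\dim W$ is odd, Poincar\'e duality on $Y/\T$ shows that $e(Y)$ is the order of nilpotence of $[d\theta]\in H^2(Y/\T,\R)$. This is the Fadell-Rabinowitz index of $Y$ \cite{FR78}.

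Formula (\ref{eq:E}) below defines an explicit geometric triple $\ul\mE$ over $W^\T$ which represents $\Delta_W/\lambda_{-1}(N^*)$. Put $\mF^\T=(\ul{\pi_{Z^\T}},\ul\mE\otimes\ul E)$; this family is empty if $W^\T$ is. We call a family \textbf{fixed} if the group acts trivially on its total space, though not necessarily on its bundles. Our main result is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For all geometric data $\ul{\pi_Z}$ and $\ul E$, we have
\begin{align}\label{eq:main}
\Delta_W\,\mF\approx\mF^\T .
\end{align}
\item Let $B$ be oriented, and assume that $\dim B>0$ or that $\dim Z$ is odd. Let $\chi\in R(\T)$. Suppose that for all data $\ul{\pi_Z}$ and $\ul E$ on the given fibration, there is some fixed family $\mG$ with $\chi\mF\approx\mG$. Then $\Delta_W$ divides $\chi$.
\end{enumerate}
\end{thm}

Thus $\Delta_W$ is optimal for each individual action, and no other choice of fixed point contribution does better. The dimension assumption in (2) only excludes a single even-dimensional manifold, whose $\eta$-form is zero.

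\begin{cor}\label{cor:main}
\begin{enumerate}
\item $\ind(\mF)$ vanishes if and only if $\ind(\mF^\T)$ does. In that case, for any perturbation operators $\mA$, $\mA'$, there is $x\in K_\T^\bullet(B)$ with
\[
\wi\eta_g(\mF,\mA)=\frac{\wi\eta_g(\mF^\T,\mA')+\ch_g(x)}{\Delta_W(g)}\quad\text{for all }g\in\T\backslash A_\T .
\]
\item Let $\mF$ be equivariant for a fiberwise action of a compact connected Lie group $\mathbf G$ whose stabilizers all have rank at most $\rank\mathbf G-2$. Then $\ind(\mF)=0$. For each $\mA$ there is $x\in K^\bullet_{\mathbf G}(B)$ such that $\wi\eta_g(\mF,\mA)=\ch_g(x)$ whenever $W^g=\emptyset$.
\end{enumerate}
\end{cor}

\begin{rem}
The factor $\chi'$ in Theorem \ref{thm:LM} cannot be omitted. Let $S^1$ act on the lens space $W=S^3/\Z_d$ by $g[z_1,z_2]=[z_1,gz_2]$, where $\Z_d$ acts by scalars and $B$ is a point. There is one fixed circle, with normal weight $1$, and one orbit with stabilizer $\Z_d$. Hence $\Delta_W(g)=(g-1)(g^d-1)$, whereas $\chi_0$ is a power of $g-1$ up to a unit.
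\end{rem}

If local terms on the other strata are allowed, the multiplier can be removed altogether. Choose a homomorphism $\tau:S^1\to\T$ with fixed point set $W^\T$, and write $\tau(e^{it})=e^{tK}$. Define the degree of a weight $\beta$ by $\beta(\tau(z))=z^{\deg\beta}$, and choose the complex structure of $N$ so that its weights have positive degree. On each component of $W^\T$, the torus acts on the spinor bundle of $TZ^\T$ by a weight $\rho$. The subscripts ${\ge0}$ and ${<0}$ in the next formula select the weights $\beta$ with $\deg(\rho\beta)\ge0$ and $\deg(\rho\beta)<0$. The geometric triple
\begin{align}\label{eq:Etau}
\ul{E^\tau}=\big(\ul{\Sym N^*}\otimes\ul E\big)_{\ge0}+(-1)^{\rank N}\big(\ul{\det N}\otimes\ul{\Sym N}\otimes\ul E\big)_{<0}
\end{align}
has finite rank. Put $\mF^\tau=(\ul{\pi_{Z^\T}},\ul{E^\tau})$.

Let $K^Z$ be the vector field induced by $K$. Let $\vartheta_K$ be its dual vertical $1$-form, and put $\theta=\vartheta_K/|K^Z|^2$. For $h\in\T$, the local term in the comparison formula of \cite{Go00,LM22} is the meromorphic germ in $t$
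\begin{align}\label{eq:M}
\mM_{h,tK}=-\sum_{j\ge0}(2\pi it)^{-j-1}\int_{Z^h\backslash Z^\T}\theta(d\theta)^j\,\td_{h,tK}(\nabla^{TZ},\nabla^{L_Z})\ch_{h,tK}(\ul E).
\end{align}
It vanishes unless $h\in A_\T$.

\begin{thm}\label{thm:res}
We have $\ind(\mF)=\ind(\mF^\tau)$. For each perturbation operator $\mA$ of $\mF+(\mF^\tau)^\op$, there is $x\in K_\T^\bullet(B)$ such that for every $g\in\T$,
\begin{align}\label{eq:res}
\wi\eta_g(\mF+(\mF^\tau)^\op,\mA)=\ch_g(x)+\sum_{z\in S^1}\Res_{t=0}\frac{i\,\mM_{g\tau(z),tK}}{1-z^{-1}e^{-it}} .
\end{align}
The sum has finitely many nonzero terms.
\end{thm}

Computing the rational function geometrically was posed as a problem in the introduction of \cite{LM20}. Theorem \ref{thm:res} does this, for tori and families, up to the term $\ch_g(x)$, which changes with $\mA$.

Finally we turn to disconnected groups. Let $G=\T\times\Z_n$, let $c$ generate $\Z_n$, and put $C=\T c$. Every element of a compact Lie group lies in such a component $C$ of a closed subgroup $G$. Let $\sigma$ be the character of $G/\T$ with $\sigma(c)=e^{2\pi i/n}$; then $\varphi_n(\sigma)$ vanishes on $C$. Definition \ref{def:Delta} extends to fiberwise $G$-actions (see Section \ref{s11}), and we now let $g$ in (\ref{eq:approx}) run through
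\[
C_W=\{g\in C:W^g=W^G\}.
\]
For $q\mid n$, let $G_q\subset G$ be the subgroup of index $q$. Put $a_q=\lfloor\frac12\dim(W^{G_q}\backslash W^G)\rfloor+1$, or $a_q=0$ if this set is empty. Set
\begin{align}\label{eq:nu}
\nu_W=\prod_{p^j\mid n}\big(1-\sigma^{n/p^j}\big)^{a_{p^j}-a_{p^{j-1}}},
\end{align}
where $p$ is prime and $j\ge1$. On $C$, this is a constant algebraic integer.

\begin{thm}\label{thm:G}
Assume that $TZ^G$ admits a spin$^c$ structure, as it always does when $n$ is odd. There is a geometric triple $\ul{\mE^G}$ over $W^G$ such that for every $\ul E$, the family $\mF^G=(\ul{\pi_{Z^G}},\ul{\mE^G}\otimes\ul E)$ satisfies
\begin{align}\label{eq:G}
\nu_W\Delta_W\,\mF\approx\mF^G+\varphi_n(\sigma)\,\mG
\end{align}
for some family $\mG$. If $\mF$ and $\mF^G$ have perturbation operators $\mA$ and $\mA'$, there is $x\in K^\bullet_G(B)$ with
\begin{align}\label{eq:G2}
(\nu_W\Delta_W)(g)\,\wi\eta_g(\mF,\mA)=\wi\eta_g(\mF^G,\mA')+\ch_g(x)\quad\text{for all }g\in C_W.
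\end{align}
\end{thm}

The constant $\nu_W$ is attained by linear actions on spheres (Remark \ref{rem:sharp}). We do not claim that it is optimal for each action, and we do not treat fixed point sets which are not spin$^c$.

The analytic results that we use are those of \cite{LM26}. They are Liu's anomaly formula \cite{Liu21}, his family version \cite{Liu19} of the Bismut-Zhang embedding formula \cite{BZ93}, and Goette's comparison formula \cite{Go00} as extended in \cite{LM22,LM26}. The expansion of $\lambda_{-1}(N^*)^{-1}$ is taken from \cite{LM20}. The bound $\lceil\dim W^h/2\rceil$ for the order of the pole of (\ref{eq:M}) is in \cite{LM22}.

Our proof differs from that of \cite{LM26} in three ways. We run the Atiyah-Segal argument \cite{AS68} for all $g$ at once, and we invert only the elements $1-\beta$. We show that the expansion of $\lambda_{-1}(N^*)^{-1}$ can be stopped at half the dimension of the fixed component. We then cancel the superfluous factors one hypersurface at a time; since they are monic, integrality is preserved. In Theorem \ref{thm:res}, the use of the expansions at $0$ and $\infty$ follows Atiyah-Hirzebruch \cite{AH70}.

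The plan of the paper is the following. Section \ref{s1} collects the properties of $\eta$-forms that we need and computes their poles. Section \ref{s2} proves a first localization formula, uniform in $g$, in a version of differential K-theory. Section \ref{s3} contains the proofs of the results stated above.

\medskip
\noindent{\bf Notations}. Tensor products of geometric triples are $\Z_2$-graded, a minus sign reverses the grading, and restrictions to submanifolds are often omitted. An element of $R(G)$ also denotes the corresponding product bundle with its trivial connection. Limits and bounds in $\Omega_B$ are understood after integration against closed forms with values in the orientation line of $B$. These integrals separate the points of $\Omega_B$. Characteristic forms and signs are as in \cite{LM26}.

\section{Equivariant $\eta$-forms and their poles}\label{s1}

Section \ref{s11} describes the hypersurfaces along which poles can occur. Section \ref{s12} states the anomaly and embedding formulas, and Section \ref{s13} extracts the poles from the comparison formula. In Sections \ref{s1} and \ref{s2} the group is $G=\T\times\Z_n$. A reader interested only in tori may take $n=1$, so that $C=\T$ and $C_W=\T\backslash A_\T$.

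\subsection{The group action}\label{s11}

Put $\zeta=e^{2\pi i/n}$, and identify $C$ with $\T$ by translation. The restrictions of virtual characters to $C$ form the ring
\[
R=R(G)/(\varphi_n(\sigma))=\Z[\zeta][x_1^{\pm1},\dots,x_m^{\pm1}].
\]
When necessary, we lift elements of $R$ to $R(G)$ arbitrarily.

A \textbf{wall} is a closed subgroup $H\subset G$ of codimension one which is topologically generated by an element of $C$. Then $G=H\T$, so $G/H$ is a circle and $W^H\cap W^\T=W^G$. Let $\gamma$ be a primitive character of $\T$ whose kernel is the identity component of $H$. The components of $H\cap C$ which generate $H$ are cosets $\{\gamma=\omega\}$, where $\omega$ runs through a finite set of roots of unity. By Kronecker's theorem, topological generators of $H$ are dense in each of these cosets. Put $\Phi_H=\prod_\omega(\gamma-\omega)$.

Let $\beta$ be a weight of $G$ of infinite order. On $C$, the function $1-\beta$ has simple zeros along finitely many cosets, and each of them generates a wall. Hence, up to a unit of $R$,
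\begin{align}\label{eq:factor}
1-\beta=\prod_{H\subset\ker\beta}\Phi_H .
\end{align}
Taking $\ker\beta=H$ and using induction on the number of components of $H$, we see that $\Phi_H\in\Z[\zeta][\gamma]$. We define $\Delta_W\in R$ as in Definition \ref{def:Delta}, with $H$ running through the walls and with $G/H$ in place of $\T/H$. For $n=1$ this is the original definition.

Let $\Sigma\subset R(G)$ be the multiplicative set generated by the elements $1-\beta$ with $\beta$ of infinite order. Up to a unit, each generator is a monic polynomial in some $\gamma$. Hence multiplication by an element of $\Sigma$ is injective on $R(G)$, and on $M\otimes R$ for every abelian group $M$. The next lemma is the usual form of the localization theorem \cite{AS68,Se68}.

\begin{lemma}\label{lem:segal}
For a closed $G$-manifold $X$, some element of $\Sigma$ annihilates $K_G^\bullet(X,X^\T)$.
\end{lemma}
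\begin{proof}
By \cite{I83}, $X$ is obtained from $X^\T$ by attaching finitely many cells $G/G'\times D^j$ with $\T\not\subset G'$. For each of them, choose a weight $\beta$ which is trivial on $G'$ but not on $\T$. Then $1-\beta$ annihilates $K_G(G/G')=R(G')$. By the long exact sequences, the product of these elements annihilates $K_G^\bullet(X,X^\T)$.
\end{proof}

We call $K\in\mathrm{Lie}(\T)$ \textbf{generic} if it generates a dense one-parameter subgroup of $\T$. In this case, for $h\in C$, the element $he^{tK}$ avoids any given proper closed subgroup of $G$ when $t\ne0$ is small. In particular it lies in $C_W$.

\subsection{Anomaly and embedding formulas}\label{s12}

We use the definitions of perturbation operators and $\eta$-forms in \cite[\S1.4]{LM26}. A family with a perturbation operator has index zero. Conversely, a family of index zero has a perturbation operator, possibly after adding $\mG+\mG^\op$ for a fixed family $\mG$ with fibers of positive dimension \cite[Prop. 3.3]{Liu21}. We add such summands without mention. The $\eta$-form is additive, changes sign under $\op$, and is multiplied by $\chi(g)$ under twisting by $\chi$. Every family $\mF+\mF^\op$ has a perturbation operator whose $\eta$-form is zero \cite[proof of Lemma 2.7]{LM26}.

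\begin{prop}[{\cite[Th. 1.2]{Liu21}, \cite[Prop. 1.7]{LM26}}]\label{prop:anomaly}
Let $\mF$ and $\mF'$ differ only in their horizontal subbundles, metrics and connections, and let $\mA$, $\mA'$ be perturbation operators for them. There is $x\in K_G^\bullet(B)$ such that for all $g\in G$,
\begin{align}\label{eq:anomaly}
\wi\eta_g(\mF',\mA')-\wi\eta_g(\mF,\mA)=\int_{Z^g}\Big(\wi\td_g\,\ch_g(\ul E)+\td_g'\,\wi\ch_g(\ul E,\ul{E'})\Big)+\ch_g(x).
\end{align}
Here $\td'_g$ is the Todd form of $\mF'$, and $\wi\td_g$, $\wi\ch_g$ are the Chern-Simons classes between the two sets of data.
\end{prop}

Let $\Gamma=\ch K^\bullet(B)$, a lattice in $H^\bullet(B,\R)$. Since $K_G^\bullet(B)=K^\bullet(B)\otimes R(G)$, the functions $g\mapsto\ch_g(x)$ on $C$ form the module $\Gamma\otimes R$. By Proposition \ref{prop:anomaly}, a family of index zero has a well-defined class
\[
\eta(\mF)\in\mathrm{Map}(C_W,\Omega_B)/(\Gamma\otimes R).
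\]
If $\mF$ and $\mF'$ differ only in their geometric data, then, whatever their index, $\eta(\mF'+\mF^\op)$ is represented by the integral in (\ref{eq:anomaly}). This follows by comparing $\mF'+\mF^\op$ with $\mF+\mF^\op$. Also, a fixed family splits into finitely many weight components, so its $\eta$-form is a Laurent polynomial in $g$.

By the properties just listed, $\approx$ is an equivalence relation. Its classes form an $R(G)$-module $\mK'(B)$, which is a variant of the Bunke-Schick model \cite{BS09}. The map $\ind:\mK'(B)\to K_G^\bullet(B)$ is surjective, already on fixed families, by the non-equivariant case of \cite[Prop. 2.6]{Liu21}. On its kernel, $\eta$ is injective and $R(G)$-linear. Put
\[
\mK(B)=\mK'(B)\otimes_{R(G)}R ,
\]
and let $[\mF]$ denote the class of $\mF$ in $\mK(B)$. For $n=1$, we have $\mK(B)=\mK'(B)$.

\begin{lemma}\label{lem:tor}
If $\ind(\mF)=0$ and $[\mF]=0$, then $\eta(\mF)=0$.
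\end{lemma}
\begin{proof}
Since $\eta$ is injective on $\ker(\ind)$, this module is annihilated by $\varphi_n(\sigma)$. It injects into $\mK(B)$ because $\mathrm{Tor}_1^{R(G)}(K^\bullet(B)\otimes R(G),R)=\mathrm{Tor}_1^\Z(K^\bullet(B),R)=0$.
\end{proof}

Let $\iota:W'\to W''$ be one of the embeddings $W^\T\to W$ and $W^G\to W^\T$. Assume that its normal bundle has an equivariant spin$^c$ structure, and let $\ul{\pi'}$, $\ul{\pi''}$ be the induced data on the two fibrations. A geometric triple $\ul\mu$ over $W'$ has a geometric direct image $\iota_*\ul\mu$ over $W''$ (see \cite{BZ93}, \cite[\S3.3]{Liu19}). It represents the K-theoretic direct image of $\mu$. Up to a summand $\ul L-\ul L$, its restriction to $W'$ is $\ul{\mathcal S^*}\otimes\ul\mu$, where $\mathcal S$ is the graded spinor bundle of the normal bundle. For $W^\T\to W$, we have $\mathcal S^*=\Lambda(N^*)$.

\begin{prop}[{\cite[Th. 3.7]{Liu19}}]\label{prop:embed}
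For every geometric triple $\ul E$ over $W''$,
\[
(\ul{\pi''},\iota_*\ul\mu\otimes\ul E)\approx(\ul{\pi'},\ul\mu\otimes\ul E).
\]
\end{prop}

To obtain this form of Liu's theorem, add the opposite of the right hand family to both sides, so that the indices vanish. For $g\in C_W$, the set $W^g$ does not depend on $g$ and lies in $W'$. The spectral flow term is therefore independent of $g$, and the Bismut-Zhang current vanishes \cite[Remark 1.6]{LM20}. For $n=1$, see \cite[Prop. 1.14 and the proof of Th. 3.4]{LM26}.

\subsection{Poles}\label{s13}

The forms $\td_{h,tK}$ and $\ch_{h,tK}$ on $W^h$ are the equivariant characteristic forms of the Cartan model. They are even, invariant, analytic in $t$ near $0$, and closed under $d-2\pi it\,i_{K^Z}$. We denote their product by $\alpha_t$.

\begin{prop}[{\cite[Props. 1.10, 1.11]{LM26}, cf. \cite[Ths. 0.1, 0.2]{LM22}}]\label{prop:compare}
Let $\mF$ have a perturbation operator $\mA$. For $h\in G$ and $K\in\mathrm{Lie}(\T)$, there is a germ $\wi\eta_{h,tK}(\mF,\mA)$, analytic in $t$ and equal to $\wi\eta_h(\mF,\mA)$ at $t=0$, such that for small real $t\neq0$,
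\begin{align}\label{eq:compare}
\wi\eta_{he^{tK}}(\mF,\mA)=\wi\eta_{h,tK}(\mF,\mA)-\mM_{h,tK}\quad\text{in }\Omega_B .
\end{align}
Here
\begin{align}\label{eq:Mdef}
\mM_{h,tK}=-\int_0^\infty\int_{Z^h}\frac{t\vartheta_K}{2\pi iv}\exp\left(\frac{t\,d\vartheta_K-2\pi it^2|K^Z|^2}{2\pi iv}\right)\alpha_t\,\frac{dv}{v}.
\end{align}
\end{prop}

The term (\ref{eq:Mdef}) makes sense for families of any index. It vanishes for a fixed family, and twisting by $\chi$ multiplies it by $\chi(he^{tK})$.

\begin{lemma}\label{lem:pole}
Assume that the zero set of $K^Z$ is $W^\T$. Then (\ref{eq:M}) holds. Suppose moreover that $h$ topologically generates a wall $H$, so that $W^h=W^H$. Let $Y\not\subset W^\T$ be a component of $W^H$. Modulo exact forms, the contribution of $Y$ to $\mM_{h,tK}$ has a pole of order at most $e(Y)$.

If $Y\cap W^\T=\emptyset$, the principal part of this contribution is
\begin{align}\label{eq:principal}
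-\sum_{b\ge0}(2\pi it)^{-b-1}\int_{Y/B}\theta(d\theta)^b\,\bar\alpha ,
\end{align}
where the closed basic form $\bar\alpha$ is the image of $\alpha_t$ under the Cartan map.
\end{lemma}
\begin{proof}
Consider the oriented blow-up of $W$ along $W^\T$, and let $r$ be the distance to $W^\T$. In normal coordinates, $K^Z$ is given by an invertible antisymmetric endomorphism of $N$. So near the boundary of the blow-up, $\vartheta_K/r^2$ is smooth, and $|K^Z|^2/r^2$ is smooth and positive. Hence $\theta$ extends smoothly to the blow-up. Now expand (\ref{eq:Mdef}) in powers of $d\vartheta_K$, and use
\[
\vartheta_K(d\vartheta_K)^j=|K^Z|^{2j+2}\theta(d\theta)^j,\qquad\int_0^\infty v^{-j-2}e^{-a/v}dv=j!\,a^{-j-1}.
\]
Each term is absolutely integrable, and Fubini's theorem gives (\ref{eq:M}).

On $Y$, only the terms with $2j+1\le\dim Y$ occur. So the pole has order at most $\lceil\dim Y/2\rceil$. This settles the case where $Y$ meets $W^\T$.

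In the other case, $\theta$ is a connection form on $Y$, up to a constant factor. Write $\alpha_t=\sum_a(2\pi it)^a\alpha^{(a)}$. The coefficient of $(2\pi it)^{-b-1}$ in the contribution of $Y$ is
\[
-\int_{Y/B}\theta(d\theta)^b\sum_a(d\theta)^a\alpha^{(a)} .
\]
By definition, $\bar\alpha$ is the horizontal part of $\sum_a(d\theta)^a\alpha^{(a)}$, and it is closed and basic \cite[Ch. 5]{GS99}. The product with $\theta$ only depends on the horizontal part, so we get (\ref{eq:principal}). Its terms with $b\ge e(Y)$ are exact by Definition \ref{def:Delta}.
\end{proof}

\section{Differential K-theory, uniformly in $g$}\label{s2}

Section \ref{s21} introduces a ring of geometric triples which does not refer to a particular $g\in C$. It is an equivariant version of the model of Simons and Sullivan \cite{SS10}. In Section \ref{s22} we divide by $\lambda_{-1}(N^*)$ in this ring, and in Section \ref{s23} we localize up to an element of $\Sigma$.

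\subsection{A ring of geometric triples}\label{s21}

Let $\ul\xi$ be a geometric triple over a compact $G$-manifold $X$. A \textbf{stable isomorphism} of $\xi$ is an equivariant isomorphism $v:\xi_+\oplus L\to\xi_-\oplus L$, where $L$ may be taken to be a product bundle. It has a Chern-Simons class
\[
\wi\ch_g(\ul\xi,v)\in\Omega^{\mathrm{odd}}(X^G,\C)/\mathrm{Im}\,d,\qquad d\,\wi\ch_g(\ul\xi,v)=\ch_g(\ul\xi).
\]
This class only depends on the homotopy class of $v|_{X^G}$. It is additive, and tensoring with $\ul E$ multiplies it by $\ch_g(\ul E)$.

We identify $\ul\xi$ and $\ul{\xi'}$ if $\ul\xi-\ul{\xi'}$ has a stable isomorphism whose Chern-Simons class vanishes for all $g\in C$. The resulting classes form a commutative $R(G)$-algebra $\check K(X)$.

\begin{lemma}\label{lem:push}
The assignment $\ul\xi\mapsto[\ul{\pi_Z},\ul\xi]$ defines an $R(G)$-linear map $\check K(W)\to\mK(B)$. The same holds for $W^\T$, and for $W^G$ if $TZ^G$ is spin$^c$.
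\end{lemma}
\begin{proof}
Let $v$ be a stable isomorphism of $\xi$ with vanishing Chern-Simons class. Through $v$, the families twisted by $\xi_+\oplus L$ and $\xi_-\oplus L$ differ only in their metrics and connections. For $g\in C_W$ we have $W^g=W^G$, so the integral in (\ref{eq:anomaly}) vanishes.
\end{proof}

\subsection{Division by the Euler class}\label{s22}

Write $\lambda$ for the class of the graded triple $\ul{\Lambda(N^*)}$. Let $F$ be a component of $W^G$, and put $k=\lceil\dim F/2\rceil$. Decompose
\[
N|_F=\bigoplus_{j=1}^s\beta_j\otimes N_j,\qquad r_j=\rank N_j\ge1 .
\]
Here the weights $\beta_j$ have infinite order, and $G$ acts trivially on the Hermitian bundles $N_j$.

For a Hermitian bundle $\ul V$ of rank $r$ with connection, set
\[
p_a(\ul V)=\sum_{b=0}^a(-1)^{a-b}\binom{a+r-1}{a-b}\,\ul{\Sym^bV}.
\]
If $y_1,\dots,y_r$ are the formal Chern roots of $V$, the binomial series gives
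\begin{align}\label{eq:gen}
\sum_{a\ge0}\ch(p_a(\ul V))\,z^a=\prod_{b=1}^r\big(1-z(e^{y_b}-1)\big)^{-1}.
\end{align}
In particular, the form $\ch(p_a(\ul V))$ has no component of degree less than $2a$. For $l\in\N^s$, put
\[
\ul{P_l}=\bigotimes_jp_{l_j}(\ul{N_j^*}),\qquad Q_l=\prod_j(1-\beta_j^{-1})^{r_j}(\beta_j-1)^{l_j}.
\]

\begin{lemma}\label{lem:divide}
If $|l|\le k$, then $Q_l$ divides $\Delta_W$ in $R$.
\end{lemma}
\begin{proof}
Let $H$ be a wall, and let $r_H$ be the sum of those $r_j$ for which $H\subset\ker\beta_j$. We use (\ref{eq:factor}). If $r_H=0$, then $\Phi_H$ does not occur in $Q_l$. Otherwise its exponent is at most $r_H+k$. In that case the component $Y$ of $W^H$ containing $F$ has dimension $\dim F+2r_H$, and so $r_H+k=e(Y)\le e_H$.
\end{proof}

We can therefore define a geometric triple over $W^G$ by
\begin{align}\label{eq:E}
\ul\mE|_F=\sum_{|l|\le k}\frac{\Delta_W}{Q_l}\,\ul{P_l}.
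\end{align}
If $\chi$ is divisible in $R(G)$ by all these $Q_l$, we define $\ul{\mE_\chi}$ in the same way, with $\chi$ in place of $\Delta_W$. For $n=1$, we have $\ul\mE=\ul{\mE_{\Delta_W}}$.

\begin{prop}\label{prop:inverse}
We have $\lambda\cdot\ul{\mE_\chi}=\chi$ in $\check K(W^G)$.
\end{prop}
\begin{proof}
The triple $\ul\xi=\ul{\Lambda(N^*)}\otimes\ul{\mE_\chi}-\chi$ is obtained from the bundles $\ul{N_j}$ by a construction which makes sense over any manifold, with $k$ kept fixed. We have
\[
1-\beta^{-1}e^y=(1-\beta^{-1})\Big(1-\frac{e^y-1}{\beta-1}\Big).
\]
Together with (\ref{eq:gen}), this shows that the full series $\sum_lQ_l^{-1}\ch(\ul{P_l})$ is inverse to the Chern character of $\Lambda(N^*)$, with coefficients in $\Sigma^{-1}R(G)$. Hence, over any manifold and for any Hermitian connections,
\begin{align}\label{eq:deg}
\text{the Chern character form of each weight component of $\ul\xi$ has degree $\ge2k+2$.}
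\end{align}

The space $\prod_jBU(r_j)$ has a cell decomposition with even-dimensional cells only. Let $X$ be a compact manifold with boundary which is homotopy equivalent to its $2k$-skeleton. Equip the universal bundles over $X$ with Hermitian connections, and form the triple $\ul{\xi_X}$. The cohomology of $X$ vanishes in odd degrees and in degrees above $2k$, and the Chern character is injective on $K^0(X)$. By (\ref{eq:deg}), $\xi_X$ is zero in $K_G^0(X)$. So it has a stable isomorphism $v$.

By (\ref{eq:deg}) again, the components of $\wi\ch_g(\ul{\xi_X},v)$ of degree at most $2k-1$ are closed. Being of odd degree, they are exact. Since $\dim F\le2k$, the Hermitian bundles $N_j$ are pulled back from $X$ by a smooth map $f:F\to X$. The remaining components have degree at least $2k+1$, so they pull back to zero. Thus $\wi\ch_g(\ul\xi,f^*v)=0$ if the $N_j$ carry the pulled back connections.

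Finally, join these connections to the given ones by a path. The Chern-Simons class changes by the integral over $[0,1]$ of $\ch_g(\ul\xi)$, formed over $F\times[0,1]$. This form vanishes by (\ref{eq:deg}), because $\dim F+1<2k+2$. This completes the proof of Proposition \ref{prop:inverse}.
\end{proof}

\subsection{A first localization formula}\label{s23}

\begin{prop}\label{prop:weak}
Let $\chi\in R(G)$, and let $\ul{\mE'}$ be a geometric triple over $W^\T$ with $\lambda\cdot\ul{\mE'}=\chi$ in $\check K(W^\T)$. There is $\psi\in\Sigma$ such that for every $\ul E$,
\[
\psi\left(\chi[\mF]-[\ul{\pi_{Z^\T}},\ul{\mE'}\otimes\ul E]\right)=0\quad\text{in }\mK(B).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:segal}, we can choose $\psi\in\Sigma$ annihilating $K_G^0(W,W^\T)$. Put $\ul\xi=\chi\ul E-\iota_*(\ul{\mE'}\otimes\ul E)$. Its restriction to $W^\T$ is zero in $\check K(W^\T)$. So this restriction has a stable isomorphism $v$ with vanishing Chern-Simons class.

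The pair $(\xi,v)$ defines a class in $K_G^0(W,W^\T)$, and $\psi\otimes(\xi,v)$ represents zero. By the description of relative K-theory through difference bundles \cite[\S3]{Se68}, this means that $\psi\otimes v$ extends, after adding the identity of a product bundle, to a stable isomorphism of $\psi\xi$ over $W$. Its Chern-Simons class is computed on $W^G\subset W^\T$, where it equals $\psi(g)\wi\ch_g(\ul\xi,v)=0$. Hence $\psi\ul\xi=0$ in $\check K(W)$. Lemma \ref{lem:push} and Proposition \ref{prop:embed} now give the result.
\end{proof}

\section{Localization}\label{s3}

In Section \ref{s31} we cancel the factor $\psi$ and obtain the first part of Theorem \ref{thm:main}. The second part is proved in Section \ref{s32}. Sections \ref{s33} and \ref{s34} are devoted to Theorems \ref{thm:res} and \ref{thm:G}.

\subsection{Localization with the multiplier $\Delta_W$}\label{s31}

\begin{prop}\label{prop:cancel}
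Let $\chi\in R$ be a multiple of $\Delta_W$, and let $\mG$ be a fixed family. If $\delta=\chi[\mF]-[\mG]$ is annihilated by some $\psi\in\Sigma$, then $\delta=0$.
\end{prop}
\begin{proof}
If $m=0$, then $\psi=1$, so we may assume that $m\ge1$. Multiplication by $\psi$ is injective on $K^\bullet(B)\otimes R$, so the index of $\delta$ vanishes in this module. After adding $\varphi_n(\sigma)$ times a fixed family, we can represent $\delta$ by a family $\mF_1=\chi\mF+\mG_1$ of index zero, with $\mG_1$ fixed. Choose a perturbation operator $\mA$, and put $\phi(g)=\wi\eta_g(\mF_1,\mA)$. By Lemma \ref{lem:tor}, there is $y\in\Gamma\otimes R$ with
\[
\psi(g)\phi(g)=y(g)\quad\text{for all }g\in C_W .
\]

Let $K$ be generic, and let $h\in C$ topologically generate a wall $H$. Then $\chi(he^{tK})=O(t^{e_H})$. By Proposition \ref{prop:compare} and Lemma \ref{lem:pole},
\begin{align}\label{eq:bounded}
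\phi(he^{tK})=\wi\eta_{h,tK}(\mF_1,\mA)-\chi(he^{tK})\,\mM_{h,tK}=O(1)\quad\text{as }t\to0,
\end{align}
where $\mM_{h,tK}$ is the local term of $\mF$.

Write the rational function $y/\psi$ in lowest terms over $\C$. By (\ref{eq:factor}), its denominator is a product of factors $\gamma-\omega$, where the coset $\{\gamma=\omega\}$ generates a wall. Suppose that such a factor is present. The numerator does not vanish identically on this coset. By density, it is nonzero at some topological generator $h$ of the wall. This contradicts (\ref{eq:bounded}).

Hence $y/\psi$ is a Laurent polynomial with coefficients in $H^\bullet(B,\C)$. Up to a unit, it is obtained from $y$ by successive exact divisions by monic polynomials over $\Z[\zeta]$. It therefore lies in $\Gamma\otimes R$. In other words, $y/\psi=\ch_g(x)$ for some $x\in K_G^\bullet(B)$.

So $\phi(g)=\ch_g(x)$ for all $g\in C_W$ with $\psi(g)\neq0$. For any $g\in C_W$ we have $\mM_{g,tK}=0$, and (\ref{eq:compare}) gives $\phi(g)=\lim_{t\to0}\phi(ge^{tK})=\ch_g(x)$. Thus $\eta(\mF_1)=0$, and so $\delta=0$.
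\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take $n=1$. Proposition \ref{prop:inverse} gives $\lambda\cdot\ul\mE=\Delta_W$. By Proposition \ref{prop:weak}, $\Delta_W[\mF]-[\mF^\T]$ is annihilated by an element of $\Sigma$. By Proposition \ref{prop:cancel}, it is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from (\ref{eq:main}), since multiplication by $\Delta_W$ is injective on $K_\T^\bullet(B)$.

In (2), all orbits of a maximal torus $\T\subset\mathbf G$ have dimension at least two. So $W^\T=\emptyset$ and $\Delta_W=1$. The ring $R(\mathbf G)$ consists of the Weyl invariants of $R(\T)$, and it is a direct summand as an abelian group. Hence the index vanishes in $K^\bullet_{\mathbf G}(B)$. By (1), the $\eta$-form agrees on $\T\backslash A_\T$ with an element of $\Gamma\otimes R(\T)$. The $\eta$-form is a class function, so this element is Weyl invariant and lies in $\Gamma\otimes R(\mathbf G)$. The formula extends by conjugation.
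\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:inverse} is unchanged if the sum defining $\ul{\mE_\chi}$ runs over a larger finite set of multi-indices, provided that the corresponding $Q_l$ divide $\chi$. The triples of \cite{LM26} correspond to the set $\max_jl_j\le\mN$. So Theorem \ref{thm:LM} holds with the triples of Liu and Ma as soon as $\mN\ge\lceil\dim W^\T/2\rceil$ and $\Delta_W$ divides $\chi_0\chi'$.
\end{rem}

\subsection{Optimality}\label{s32}

We prove Theorem \ref{thm:main}(2). Recall that the $\eta$-form of a fixed family is a Laurent polynomial. The hypothesis on $\chi$ therefore has the following consequence.
\begin{itemize}
\item[$(*)$] If $\mF_1$ is a sum of families on the fibration $\pi_Z$ and has index zero, then $\chi(g)\wi\eta_g(\mF_1,\mA)$ agrees on $\T\backslash A_\T$ with a Laurent polynomial with coefficients in $\Omega_B$.
\end{itemize}

Fix $H=\ker\gamma^d$ and a component $Y\not\subset W^\T$ of $W^H$. Let $C'$ be the coset $\{\gamma=e^{2\pi i/d}\}$. We will show that $\chi$ vanishes along $C'$ to order at least $e(Y)$. Since $\chi$ has integral coefficients, it is then divisible by $\Phi_H^{e(Y)}$. The $\Phi_H$ are pairwise non-associated primes of $R(\T)$, so this implies that $\Delta_W$ divides $\chi$.

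\medskip
\noindent\textbf{Case 1: $Y$ contains a component $F$ of $W^\T$.}
We use the notation of Section \ref{s22}, with the weights numbered so that $\beta_1|_H=1$. The dimension assumption gives $\dim F\ge1$, so $k\ge1$.

We first find a real $1$-form $\kappa$ on $F$ with
\begin{align}\label{eq:kappa}
I(\kappa):=\int_{F/B}\kappa(d\kappa)^{k-1}\neq0\quad\text{in }\Omega_B .
\end{align}
The derivative of the polynomial map $I$ at $\kappa_0$, in the direction $\dot\kappa$, is $k\int_{F/B}\dot\kappa(d\kappa_0)^{k-1}$. Choose $\kappa_0$ so that $d\kappa_0$ has maximal rank on a small ball. Then every $(2k-1)$-form supported in this ball can be written as $\dot\kappa(d\kappa_0)^{k-1}$. If $\dim F=2k-1$, we can choose such a form whose fiber integral has nonzero integral over the oriented manifold $B$. If $\dim F=2k$, then $\dim B>0$, and we can choose one whose fiber integral is not closed. In both cases the derivative is nonzero. So $I$ is not identically zero, which proves (\ref{eq:kappa}).

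For $s\in\R$, replace the connection of $N_1$ by $\nabla^{N_1}-2\pi is\kappa$. This change is induced by geometric data on $W$, as follows. Identify a neighborhood of $F$ with a disc bundle in $N$ by the fiberwise exponential map. The metric $\pi_Z^*g^{TB}\oplus g^{TZ^\T}$ of $F$, the metric of $N$ and the new connection define an invariant metric on this disc bundle. Its zero section is totally geodesic, and its normal connection is the new one. Glue this metric to the original one by an invariant cut-off function. Restrict the result to $TZ$, and take the orthogonal complement of $TZ$ as horizontal subbundle. Finally, change $\nabla^{L_Z}$ near $F$ so that the induced connection on $L_F=L_Z\otimes(\det N)^{-1}$ stays the same. Let $\mF_s$ be the resulting family, with $E=\C$.

By Proposition \ref{prop:anomaly}, $\eta(\mF_s+\mF_0^\op)$ is represented by $\int_{F/B}\wi\td_g$. For $g\notin A_\T$, we have on $F$ (cf. \cite[(1.38)]{LM20})
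\[
\td_g(\nabla^{TZ},\nabla^{L_Z})=\rho(g)\td(\nabla^{TZ^\T},\nabla^{L_F})\ch_g(\ul{\Lambda(N^*)})^{-1}.
\]
On $F\times[0,s]$, with second coordinate $u$, the Chern roots of $N_1$ are shifted by $d(u\kappa)$. Moreover,
\[
\int_{[0,s]}(d(u\kappa))^a=\pm s^a\kappa(d\kappa)^{a-1}.
\]
Since $\dim F\le 2k$, it follows that $\int_{F/B}\wi\td_g$ is a polynomial in $s$ of degree at most $k$. In the coefficient of $s^k$, only the degree zero parts of the other factors survive. This coefficient is
\begin{align}\label{eq:lead}
\pm\frac{I(\kappa)}{k!}\,\rho\,\prod_{j\neq1}(1-\beta_j^{-1})^{-r_j}\,\frac{\partial^k}{\partial y^k}\Big|_{y=0}\big(1-\beta_1^{-1}e^{-y}\big)^{-r_1}.
\end{align}
The last factor has a pole of order exactly $r_1+k$ along $\beta_1=1$. So (\ref{eq:lead}) has a pole of order exactly $r_H+k=e(Y)$ along $C'$.

By $(*)$, $\chi\int_{F/B}\wi\td_g$ is a Laurent polynomial for each $s$. By interpolation in $s$, the product of $\chi$ and (\ref{eq:lead}) is one too. Hence $\chi$ vanishes along $C'$ to order at least $e(Y)$.

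\medskip
\noindent\textbf{Case 2: $Y\cap W^\T=\emptyset$.}
We may assume that $e=e(Y)\ge1$. Let $K$ be generic, and let $h\in C'$ be a topological generator of $H$. The basic cohomology of $Y$ is the cohomology of the finite CW complex $Y/\T$. The fiber integral of a basic form vanishes, so
\[
\ell(\alpha)=\Big[\int_{Y/B}\theta(d\theta)^{e-1}\alpha\Big]
\]
defines a linear map $H^{\mathrm{even}}(Y/\T,\C)\to H^\bullet(B,\C)$. It is nonzero by the definition of $e(Y)$.

Let $V$ be a complex vector bundle over $Y/\T$, pulled back to a smooth equivariant bundle over $Y$. Let $N_Y$ be the complexified normal bundle of $Y$. Choose a tubular neighborhood $U$ of $Y$ whose closure meets $W^H$ only in $Y$. On $U\backslash Y$, Clifford multiplication by the normal vector identifies the even and odd parts of $\Lambda(N_Y^*)\otimes V$. As in the construction of the direct image, we obtain a geometric triple $\ul E$ over $W$ such that
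\[
\ul{E_+}=\ul{E_-}\ \text{outside }U,\qquad [E|_Y]=\lambda_{-1}(N_Y^*)\,[V]\in K^0_\T(Y).
\]
Since $E$ restricts to zero in $K^0_\T(W^\T)$, Corollary \ref{cor:main}(1) shows that $\mF=(\ul{\pi_Z},\ul E)$ has index zero. Only $Y$ contributes to its local term $\mM_{h,tK}$.

The Cartan map is multiplicative in cohomology. So the class of $\bar\alpha$ in (\ref{eq:principal}) is $w\ch(V)$, where $w\in H^{\mathrm{even}}(Y/\T,\C)$ does not depend on $V$. The degree zero part of $w$ is that of $\td_h$ times $\det(1-h|_{N_Y^*})$. This number is nonzero, so $w$ is invertible. The classes $\ch(V)$ span $H^{\mathrm{even}}(Y/\T,\C)$. Hence we can choose $V$ with $\ell(w\ch(V))\neq0$.

By (\ref{eq:compare}) and (\ref{eq:principal}), $\wi\eta_{he^{tK}}(\mF,\mA)$ then has a pole of order exactly $e$ at $t=0$. Now $(*)$ gives $\chi(he^{tK})=O(t^e)$. This holds for a dense set of $h\in C'$, and $K$ is transverse to $C'$. So $\chi$ vanishes along $C'$ to order at least $e$.

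This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:res}}\label{s33}

Here $n=1$, and we write $\Delta=\Delta_W$. If $e_H>0$, then $W^H\ne W^\T$. So $\tau(S^1)\not\subset H$, and the primitive character $\gamma$ of $H$ has nonzero degree. Thus the terms of highest and of lowest degree of $\Delta$ are units of $R$.

Consider formal series of weights with finitely many terms in each degree. Then $\Delta$ has an inverse $\Delta_\infty^{-1}$ with degrees bounded above, and an inverse $\Delta_0^{-1}$ with degrees bounded below. Both have integral coefficients. For an abelian group $M$ and $b\in M\otimes R$, define
\[
\Pol(b)=\big(\Delta_\infty^{-1}b\big)_{\deg\ge0}+\big(\Delta_0^{-1}b\big)_{\deg<0}\in M\otimes R .
\]
This operation is additive and natural in $M$, and $\Pol(\Delta b)=b$.

The weight decomposition gives $\check K(W^\T)=M\otimes R$, where $M$ is the non-equivariant version of $\check K(W^\T)$. Put $b=\rho\,\ul\mE\otimes\ul E$. With this factor $\rho$, the coefficients of $b$ are the twisting bundles of the weight components of $\mF^\T$. In the two rings of formal series, the inverses of $\lambda$ are
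\[
\ul{\Sym N^*}\quad\text{and}\quad(-1)^{\rank N}\ul{\det N}\otimes\ul{\Sym N}.
\]
Indeed, these are identities between virtual representations of unitary groups, so they respect connections. Since $\lambda\cdot\ul\mE=\Delta$, we get $\Pol(b)=\rho\,\ul{E^\tau}$.

Put $b'=b-\Delta\Pol(b)$, so that $\Pol(b')=0$. By Theorem \ref{thm:main}(1), the fixed family with weight components $b'$ represents $\Delta([\mF]-[\mF^\tau])$. Let $\ind_0:M\to K^\bullet(B)$ be the non-equivariant index. Then
\[
\ind(\mF)-\ind(\mF^\tau)=\Pol(\ind_0b')=\ind_0\Pol(b')=0 .
\]
Consequently $\ind_0b'=0$, that is, $b'\in\ker(\ind_0)\otimes R$.

The non-equivariant $\eta$-form gives a homomorphism $\eta_0:\ker(\ind_0)\to\Omega_B/\Gamma$. Put $\mF_1=\mF+(\mF^\tau)^\op$. By the above, there is a lift $\omega\in\Omega_B\otimes R$ of $\eta_0(b')$ such that
\begin{align}\label{eq:omega}
\wi\eta_g(\mF_1,\mA)=\omega(g)/\Delta(g)\quad\text{for }g\in\T\backslash A_\T .
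\end{align}
Since $\Pol(\eta_0b')=0$, we have $\Pol(\omega)\in\Gamma\otimes R$. So there is $x\in K_\T^\bullet(B)$ with $\Pol(\omega)(g)=\ch_g(x)$ for all $g$.

Now fix any $g\in\T$, and consider the rational function of one variable $f(w)=(\omega/\Delta)(g\tau(w))$. Its poles in $\C^*$ lie on the unit circle. Its Laurent expansions at $\infty$ and at $0$ are obtained by evaluating $\Delta_\infty^{-1}\omega$ and $\Delta_0^{-1}\omega$ degree by degree. Hence the residues of $f(w)\,dw/(w-1)$ at these two points add up to $-\Pol(\omega)(g)$. By the residue theorem and the substitution $w=ze^{it}$,
\begin{align}\label{eq:residue}
\ch_g(x)=\sum_{z\in S^1}\Res_{t=0}\frac{i\,f(ze^{it})}{1-z^{-1}e^{-it}} .
\end{align}

No proper stabilizer contains $\tau(S^1)$, so $g\tau(z)\in A_\T$ for only finitely many $z$. By (\ref{eq:omega}) and (\ref{eq:compare}), we therefore have the identity of meromorphic germs
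\[
f(ze^{it})=\wi\eta_{g\tau(z),tK}(\mF_1,\mA)-\mM_{g\tau(z),tK}.
\]
The first term on the right is analytic. Its contribution to (\ref{eq:residue}) is $\wi\eta_g(\mF_1,\mA)$ if $z=1$, and zero otherwise. This gives (\ref{eq:res}) and completes the proof of Theorem \ref{thm:res}. \qed

\subsection{Proof of Theorem \ref{thm:G}}\label{s34}

We may assume that $n\ge2$. Let $N_0$ be the normal bundle of $\iota:W^G\to W^\T$. It has even rank, and it has an invariant complex structure if $n$ is odd. The spin$^c$ structures of $TZ^\T$ and $TZ^G$ give $N_0$ a $\Z_n$-equivariant spin$^c$ structure. We let $\T$ act trivially on this structure, choose an invariant connection on its line bundle, and let $\ul{\pi_{Z^G}}$ be the induced data.

The numbers $a_{p^j}$ are nondecreasing in $j$, and $a_1=0$. Define representations of $\Z_n$ by
\[
V_1=\bigoplus_{p^j\mid n}\big(\sigma^{n/p^j}\big)^{\oplus(a_{p^j}-a_{p^{j-1}})},\qquad V=V_1\oplus\bigoplus_q\big(\sigma^{n/q}\big)^{\oplus a_q}.
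\]
Here $q$ runs through the divisors of $n$ with at least two distinct prime factors. For such $q$, the number $1-e^{2\pi i/q}$ is a unit of $\Z[\zeta]$. So $\chi_V=\lambda_{-1}(V^*)$ equals $\nu_W$ in $R$, up to a unit. By construction, $\dim_\C V^{G_q}\ge a_q$ for every $q\mid n$.

\begin{lemma}\label{lem:finite}
There is a geometric triple $\ul\mu$ over $W^G$ with $\iota_*\ul\mu=\chi_V$ in $\check K(W^\T)$.
\end{lemma}
\begin{proof}
In this proof, $\T$ acts trivially on all bundles. Let $X$ be the complement of an open tubular neighborhood of $W^G$ in $W^\T$. It is built from cells $G/G_q\times D^j$ with $q>1$ and
\[
j\le2a_q-1\le\dim S(V^{G_q}).
\]
Extending cell by cell, we get an equivariant map $X\to S(V)$. So $\chi_V$ vanishes in $K_{\Z_n}^0(X)$. By the exact sequence of the pair and the Thom isomorphism, $\chi_V$ is the direct image of a class $\mu\in K^0_{\Z_n}(W^G)$.

Choose a geometric triple $\ul\mu$ in this class, and a stable isomorphism of $\iota_*\ul\mu-\chi_V$. Its Chern-Simons class $\phi$ does not depend on $g\in C$, and it is real if $n=2$. We may add to $\ul\mu$ a difference of two connections on one bundle, with Chern-Simons class $\phi'$. This changes $\phi$ by $\ch_c(\ul{\mathcal S^*})\phi'$. The closed form $\ch_c(\ul{\mathcal S^*})$ is invertible, and it is real if $n=2$. To achieve $\phi=0$, it thus suffices to realize every real odd form as $\phi'$. Indeed, for $n\ge3$, twisting by $\sigma$ then gives all complex forms, because $\R+\R\zeta=\C$.

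This is a known fact (cf. \cite{SS10}), and we recall a proof. The connections $d-2\pi is\kappa$ and $d$ on the trivial line bundle give $\phi'=\sum_{a\ge1} s^a\kappa(d\kappa)^{a-1}/a!$. The vectors $(s,s^2,\dots,s^b)$, $s\in\R$, generate $\R^b$ as a group. So every real multiple of $\kappa(d\kappa)^{a-1}$ is realized. By polarization, so is $\kappa_1d\kappa_2\cdots d\kappa_a$, which is symmetric in the $\kappa_j$ modulo exact forms. Such forms span $\Omega^{2a-1}(W^G,\R)$.
\end{proof}

\begin{lemma}\label{lem:nil}
There are $\chi\in\Sigma$ and a geometric triple $\ul{\mE'}$ over $W^\T$ with $\lambda\cdot\ul{\mE'}=\chi$ in $\check K(W^\T)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:segal}, some $\psi\in\Sigma$ annihilates $K_G^0(S(N))$. By the Gysin sequence, $\psi$ is a multiple of $\lambda_{-1}(N^*)$ in $K^0_G(W^\T)$. So there is a triple $\ul{\xi'}$ such that $\ul\xi=\psi-\lambda\ul{\xi'}$ has a stable isomorphism. Let $\phi$ be its Chern-Simons class. Then $\ul\xi^{\otimes a}$ has a stable isomorphism with class $\phi(d\phi)^{a-1}$, and this class vanishes for large $a$. Hence $(\psi-\lambda\ul{\xi'})^a=0$ in $\check K(W^\T)$, and $\lambda$ divides $\chi=\psi^a$.
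\end{proof}

We can now prove the theorem. Take $\ul\mu$, $\chi$ and $\ul{\mE'}$ from these two lemmas. By Proposition \ref{prop:weak}, there is $\psi\in\Sigma$ with
\[
\psi\chi[\mF]=\psi[\ul{\pi_{Z^\T}},\ul{\mE'}\otimes\ul E].
\]
By Lemmas \ref{lem:finite} and \ref{lem:push} and Proposition \ref{prop:embed},
\[
\chi_V[\ul{\pi_{Z^\T}},\ul{\mE'}\otimes\ul E]=[\ul{\pi_{Z^G}},\ul\mu\otimes\ul{\mE'}\otimes\ul E].
\]
Let $\chi_1\in\Sigma$ be a common multiple in $R(G)$ of the $Q_l$ occurring in (\ref{eq:E}). By Proposition \ref{prop:inverse},
\[
\chi_1\ul{\mE'}=\ul{\mE_{\chi_1}}\cdot\lambda\cdot\ul{\mE'}=\chi\,\ul{\mE_{\chi_1}}\quad\text{in }\check K(W^G).
\]
Moreover, $\Delta_W\ul{\mE_{\chi_1}}=\chi_1\ul\mE$ modulo $\varphi_n(\sigma)$. Combining these four identities, we get
\[
\psi\chi\chi_1\Big(\chi_V\Delta_W[\mF]-[\ul{\pi_{Z^G}},\ul\mu\otimes\ul\mE\otimes\ul E]\Big)=0\quad\text{in }\mK(B).
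\]
Proposition \ref{prop:cancel} removes the factor $\psi\chi\chi_1$. Let $\ul{\mE^G}$ be the product of $\ul\mu\otimes\ul\mE$ with the unit $\nu_W/\chi_V$ of $R$. Then $\nu_W\Delta_W[\mF]=[\mF^G]$, which is (\ref{eq:G}). Lemma \ref{lem:tor} gives (\ref{eq:G2}). This completes the proof of Theorem \ref{thm:G}. \qed

\begin{rem}\label{rem:sharp}
Prescribe any integers $a_{p^j}\ge0$ which are nondecreasing in $j$ and not all zero. Let $G=\Z_n$, let $B$ be a point, and let $W=S(V_1)$. This action has the prescribed numbers $a_{p^j}$, and $W^G=\emptyset$. Apply Donnelly's index theorem \cite[Th. 1.2]{D78} to the unit ball of $V_1$, in which $c$ fixes only the origin. It shows that the reduced $\eta$-invariant of $W$ at $c$ is $\pm\lambda_{-1}(V_1^*)(c)^{-1}$ modulo $\Z[\zeta]$. So every element of $\Z[\zeta]$ which can replace $\nu_W$ in (\ref{eq:G2}) is a multiple of $\nu_W$.
\end{rem}

\end{document}
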